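\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\renewcommand{\hat}{\widehat}

\title{Optimal prediction of Markov chains with and without stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ consecutive states of an unknown Markov chain on $k$ states and wish to estimate the law of the next one. For stationary chains with $3\le k\lesssim\sqrt n$, Han, Jana and Wu showed that the minimax Kullback--Leibler risk is of order $\frac{k^2}{n}\log\frac{n}{k^2}$. We remove both the stationarity assumption and the upper limit on $k$. For all $k\ge3$ and $n\ge1$, the minimax risk is of order $\phi(k^\alpha/n)$, where $\phi(x)=\log(1+x)+x\log(1+1/x)$. The exponent is $\alpha=2$ for stationary chains, $\alpha=5/2$ for reversible chains with an arbitrary start, and $\alpha=3$ for general chains with an arbitrary start. The ordinary add-one estimator attains all three rates. The upper bounds come from one tail inequality for the $\chi^2$-divergence, which needs no mixing condition and also gives the minimax rates in Hellinger and total variation distance. We also treat two-state chains and chains of higher order.
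\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X_1,X_2,\dots$ be a Markov chain on $[k]=\{1,\dots,k\}$ with unknown initial distribution $\mu$ and unknown transition matrix $M$. A predictor $\hat M$ sees $X^n=(X_1,\dots,X_n)$ and returns an estimate of the row $M(\cdot|X_n)$, which is the conditional law of $X_{n+1}$. For a class $\calC$ of pairs $(\mu,M)$, the minimax prediction risk in Kullback--Leibler (KL) divergence is
\begin{equation}\label{eq:risk}
\Risk^{\calC}_{k,n}=\inf_{\hat M}\sup_{(\mu,M)\in\calC}\EE\big[D\big(M(\cdot|X_n)\,\|\,\hat M(\cdot|X_n)\big)\big].
\end{equation}
We consider three classes and attach an exponent $\alpha$ to each.
\begin{center}
\begin{tabular}{llc}
Class & Assumption & $\alpha$\\ \hline
$\mathsf{st}$ & $\mu M=\mu$ & $2$\\
$\mathsf{rev}$ & $M$ irreducible and reversible, $\mu$ arbitrary & $5/2$\\
$\mathsf{all}$ & none & $3$
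\end{tabular}
\end{center}

For the stationary class, Falahatgar, Orlitsky, Pichapati and Suresh \cite{FOPS16} found the two-state rate $\Risk^{\mathsf{st}}_{2,n}\asymp\frac{\log\log n}{n}$. Han, Jana and Wu \cite[Theorem 1]{HJW23} then proved that, for a universal constant $C$,
\begin{equation}\label{eq:HJW}
\Risk^{\mathsf{st}}_{k,n}\asymp\frac{k^2}{n}\log\frac{n}{k^2},\qquad 3\le k\le\sqrt n/C.
\end{equation}
Their predictor is an average of $n$ add-one estimators, and its analysis converts a bound on compression redundancy into a bound on prediction risk. This conversion needs stationarity and is specific to the KL loss. They left four questions open \cite[Remark 1 and Section 6]{HJW23}:
\begin{enumerate}[label=(Q\arabic*),noitemsep]
\item Does \eqref{eq:HJW} hold without stationarity?
\item Is the risk of order $\log\frac{k^2}{n}$ when $k\gg\sqrt n$, as they conjectured?
\item Is a single add-one estimator, applied to the whole trajectory, optimal?
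\item Do other $f$-divergences admit risk bounds that are free of the spectral gap?
\end{enumerate}
We answer the first question in the negative and the other three in the affirmative.

Let $N_{ij}$ be the number of transitions from $i$ to $j$ in $X^n$, and let $N_i=\sum_jN_{ij}$. The add-one estimator is
\begin{equation}\label{eq:addone}
\hat M^{+1}(j|i)=\frac{N_{ij}+1}{N_i+k}.
\end{equation}
Our rates are expressed through the function
\[
\phi(x)=\log(1+x)+x\log(1+1/x),
\]
which is of order $x\log\frac1x$ for $x\le\frac12$ and of order $\log x$ for $x\ge2$.

\begin{theorem}[Optimal rates with and without stationarity]\label{thm:main}
For all $k\ge3$ and $n\ge1$, up to universal constant factors,
\[
\Risk^{\mathsf{st}}_{k,n}\asymp\phi\Big(\frac{k^2}{n}\Big),\qquad
\Risk^{\mathsf{rev}}_{k,n}\asymp\phi\Big(\frac{k^{5/2}}{n}\Big),\qquad
\Risk^{\mathsf{all}}_{k,n}\asymp\phi\Big(\frac{k^3}{n}\Big).
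\]
The add-one estimator \eqref{eq:addone} attains all three rates.
\end{theorem}

\begin{remark}
The first lower bound holds for stationary chains that are also irreducible and reversible. The other two hold even when the starting state is known. The third persists if all entries of $M$ are required to be positive.
\end{remark}

Thus the number of observations needed to reach risk $\epsilon\le\frac12$ is of order $\frac{k^\alpha}{\epsilon}\log\frac1\epsilon$, although the model has fewer than $k^2$ parameters. Compression does not show this effect, since the redundancy is $O(k^2\log\frac{n}{k^2})$ for $n\ge2k^2$ whatever the initial distribution \cite[Section 2.2]{HJW23}. Without stationarity, the loss at a prescribed time can be much larger than the average loss over time.

The upper bounds in Theorem~\ref{thm:main} follow from a stronger statement about the distribution of the loss.

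\begin{theorem}[Tail bound]\label{thm:tail}
There is a universal constant $C$ such that for all $k\ge2$, $n\ge1$, $u>0$, and every chain in one of the three classes,
\[
\PP\Big[\chi^2\big(M(\cdot|X_n)\,\|\,\hat M^{+1}(\cdot|X_n)\big)>u\Big]\le\frac{Ck^\alpha}{nu}.
\]
\end{theorem}

The logarithm in \eqref{eq:HJW} arises from integrating this $1/u$ tail. It survives for the squared Hellinger distance and disappears for total variation.

\begin{theorem}[Other losses]\label{thm:losses}
Let $k\ge3$ and $n\ge1$. In each of the three classes, the minimax prediction risk is of order
\[
\frac{k^\alpha}{n}\log\Big(1+\frac{n}{k^\alpha}\Big)\ \text{ in squared Hellinger distance},\qquad
\min\Big\{1,\sqrt{\frac{k^\alpha}{n}}\Big\}\ \text{ in total variation}.
\]
The add-one estimator attains both rates.
\end{theorem}

The remaining case $k=2$ reduces to the result of \cite{FOPS16}.

\begin{theorem}[Two states]\label{thm:two}
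For $n\ge16$, $\Risk^{\calC}_{2,n}\asymp\frac{\log\log n}{n}$ in each of the three classes.
\end{theorem}

For chains of order $m$, the stationary KL rate is $\Theta_m(\frac{k^{m+1}}{n}\log\frac{n}{k^{m+1}})$ when $n\ge C_mk^{m+1}$ \cite[Theorem 5]{HJW23}. Here an arbitrary start almost doubles the exponent.

\begin{theorem}[Higher-order chains]\label{thm:order}
Let $m\ge2$, $k\ge3$ and $n\ge2m$. For $m$th-order chains on $[k]$, the rates in Theorems~\ref{thm:main} and~\ref{thm:losses} and the bound in Theorem~\ref{thm:tail} hold with $\alpha=m+1$ for stationary chains and with $\alpha=2m+1$ for arbitrary initial distributions. The upper bounds are attained by the $m$th-order add-one estimator, have universal constants, and also hold for $k=2$. The constants in the lower bounds depend on $m$.
\end{theorem}

\subsection{Proof techniques}

In a single trajectory, each pair consisting of a state and its number of earlier visits occurs at most once. Hence the loss \emph{summed over time} is controlled by estimates for iid samples, with no reference to mixing. The difficulty is to pass from this sum to the single time $n$. We restart the chain at an intermediate time $s$ and average over $s$, at the price of the factor
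\begin{equation}\label{eq:kappa}
\kappa_n=\sum_x\ \max_{n/4\le s\le n/2}\PP[X_s=x].
\end{equation}
This factor equals $1$ for stationary chains and never exceeds $k$. We show that it is $O(\sqrt k)$ for reversible chains once $n\gtrsim k$. These three values account for the three exponents.

Restarting at time $s$ discards data that the estimator \eqref{eq:addone} uses. To handle this, we note that the excursions from the terminal state are exchangeable. With conditional probability at least $1/2$, the excursions after time $n/2$ reproduce the error of the whole sample up to a constant factor.

For the lower bounds we hide a block with $\Theta(k^2)$ unknown parameters behind a known ``clock''. The clock makes the number of observed transitions in the block roughly uniform on $\{0,\dots,L-1\}$, which gives a risk of order $\phi(k^2/L)$. One sticky state gives $L=n$, as in \cite{HJW23}. A long one-way path gives $L\asymp n/\sqrt k$. A long cycle, which uses the block once per lap and reaches it exactly at time $n$, gives $L\asymp n/k$.

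\subsection{Related work}

Between \cite{FOPS16} and \cite{HJW23}, Hao, Orlitsky and Pichapati \cite{HOP18} studied $k$-state prediction and estimation under $f$-divergences. As explained in \cite{HJW23}, their upper bounds depend on mixing. Redundancy for large state spaces was studied in \cite{TJW18}. The compression method has since been extended to stationary hidden Markov and renewal processes \cite{HJiW24,CM26}. Other recent work treats batch prediction for binary chains \cite{BG26} and the estimation of next-token functionals of stationary mixing processes \cite{NMP26}. We are not aware of earlier answers to (Q1)--(Q4).

The work closest to ours in method is that of Norris, Peres and Zhai \cite{NPZ17} on hitting times. They showed that the probability of first reaching a given state at a time $n\gtrsim k$ is $O(1/n)$, $O(\sqrt k/n)$ and $O(k/n)$ in our three classes, respectively. Three of our ingredients come from their paper:
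\begin{itemize}[noitemsep]
\item averaging over a restart time, against a sum of maximal probabilities;
\item the loop-erasure representation of reversible chains, an elementary form of a result of Miclo \cite{Mic10};
\item the path and the cycle as extremal examples, the cycle being credited there to Kozma and Zeitouni.
\end{itemize}
The idea of a delayed entry into an unknown block is from \cite{HJW23}, and our block generalizes their prior. Exchangeability of excursions \cite{DF80} and the simulation of a chain from iid stacks \cite{Bil61} are classical. The steps we add are the comparison between the whole sample and its last excursions, the resulting tail bound, the estimate of $\kappa_n$ for reversible chains, and the matching statistical lower bounds.

\subsection{Notations and preliminaries}

Logarithms are natural. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants unless stated otherwise. For distributions $P=(p_i)$ and $Q=(q_i)$, we write $\TV=\frac12\sum|p_i-q_i|$, $H^2=\sum(\sqrt{p_i}-\sqrt{q_i})^2\le2$, $D=\sum p_i\log\frac{p_i}{q_i}$ and $\chi^2=\sum(p_i-q_i)^2/q_i$. We use the standard inequalities
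\begin{equation}\label{eq:chain}
\TV^2\le H^2\le D\le\log(1+\chi^2)\le\chi^2.
\end{equation}
The three rate functions $\phi(x)$, $x\log(1+1/x)$ and $\min\{1,\sqrt x\}$ are nondecreasing and concave, and they vanish at $0$. Multiplying $x$ by a constant therefore changes each of them by at most a constant factor.

For a fixed predictor, each risk we consider is a finite sum of nonnegative lower semicontinuous functions of $(\mu,M)$. Its supremum over a class thus equals its supremum over the closure of the class.

\subsection{Organization}

Section~\ref{sec:upper} proves Theorem~\ref{thm:tail} and the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:losses}. Section~\ref{sec:lower} proves the matching lower bounds. Sections~\ref{sec:two} and~\ref{sec:order} treat two-state and higher-order chains, and Section~\ref{sec:discussion} lists what remains open. Appendix~\ref{app:iid} contains the computations for iid samples.

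\section{A general tail bound}\label{sec:upper}

\subsection{The add-one estimator on one row}

Fix a distribution $p$ on $[k]$. For a word $w\in[k]^j$ with letter counts $n_1,\dots,n_k$, put
\[
\hat p_w(l)=\frac{n_l+1}{j+k},\qquad V(w)=\sum_{l=1}^k\frac{(n_l-jp_l)^2}{n_l+1},\qquad U(w)=1+\frac{V(w)}{\min\{j,k\}},
\]
with $U=1$ for the empty word. Since $\hat p_w(l)\ge\frac1{j+k}$ for all $l$, we always have
\begin{equation}\label{eq:trivial}
\chi^2(p\|\hat p_w)\le j+k.
\end{equation}
The next lemma shows that $U$ controls the loss, is typically bounded, and is stable under subsampling. It is proved in Appendix~\ref{app:iid}.

\begin{lemma}\label{lem:iid}
Let $w\in[k]^j$ with $j\ge1$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\chi^2(p\|\hat p_w)\le\frac{8k}{j+1}U(w)$.
\item If the letters of $w$ are iid with law $p$, then $\EE[U(w)^2]\le30^2$.
\item Let $j/16\le b\le j$, and let $w'$ consist of $b$ letters sampled from the fixed word $w$ uniformly without replacement. Then $\PP[U(w)\le2^9U(w')]\ge3/4$.
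\end{enumerate}
\end{lemma}

\subsection{From time averages to a fixed time}

To cover higher-order chains at the same time, we use the following setting. A Markov chain $S_1,S_2,\dots$ has $K$ states. At state $i$ it emits a letter drawn from a distribution $p^i$ on $[k]$, and the letter determines the next state. From a given state, different letters lead to different states. For a first-order chain, $K=k$ and the letter is the next state.

For $s\le t$, let $w_{s,t}$ be the word formed by the letters emitted from the state $S_t$ at times $s,\dots,t-1$. The $\chi^2$ loss of the add-one estimator at time $n$ is
\[
\Delta_n=\chi^2\big(p^{S_n}\,\|\,\hat p_{w_{1,n}}\big).
\]
Define $\kappa_n$ by \eqref{eq:kappa}, with $S_s$ in place of $X_s$.

\begin{proposition}\label{prop:tail}
For every initial distribution, every $n\ge2$ and every $u>0$,
\[
\PP[\Delta_n>u]\lesssim\frac{\kappa_nKk}{nu}.
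\]
\end{proposition}

\begin{proof}
Write $U_i$ for the statistic $U$ computed with $p=p^i$. For a word $v$ of length $h\ge1$, define
\[
Z_i(v)=\max\big\{U_i(\text{last $b$ letters of }v):\ b\in\{1,2,4,\dots\},\ h/16<b\le h\big\},
\]
and let $Z_i=1$ for the empty word. For all $h\ge0$, set
\[
F_i(v)=\frac{2^{12}k}{h+1}\,Z_i(v).
\]
The maximum has at most four terms. By Lemma~\ref{lem:iid}(ii), $\EE[Z_i(v)^2]\le60^2$ when $v$ has iid letters with law $p^i$.

\paragraph{Step 1: discarding the early observations.} We claim that for every integer $1\le s\le n/2$,
\begin{equation}\label{eq:transfer}
\PP[\Delta_n>u]\le2\,\PP[F_{S_n}(w_{s,n})>u].
\end{equation}
Let $i=S_n$, and let $\tau_0<\tau_1<\dots<\tau_j=n$ be the visits to $i$ up to time $n$. They cut the path into an initial piece $(S_1,\dots,S_{\tau_0})$ and $j$ excursions from $i$. The word $w=w_{1,n}$ lists the first letter emitted in each excursion.

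Let $\calF$ be generated by the initial piece and the multiset of excursions. Then $i$, $j$ and the letter counts of $w$ are $\calF$-measurable, and hence so is $\Delta_n$. Permuting the excursions preserves the length of the path, its probability, and the data generating $\calF$. So, given $\calF$, the excursions appear in uniformly random order.

Let $h\le j$ be the length of $w_{s,n}$. If $j<8$, then \eqref{eq:trivial} gives $\Delta_n\le8k\le F_i(w_{s,n})$.

Suppose that $j\ge8$. Let $b$ be the power of two with $j/16<b\le j/8$, and let $w'$ be the last $b$ letters of $w$. Given $\calF$, the total duration $n-\tau_{j-b}$ of the last $b$ excursions has mean $\frac bj(n-\tau_0)\le n/8$. By Markov's inequality and Lemma~\ref{lem:iid}(iii), the event
\[
\big\{\tau_{j-b}\ge n/2\big\}\cap\big\{U_i(w)\le2^9U_i(w')\big\}
\]
has conditional probability at least $1/2$. On this event $w'$ is a suffix of $w_{s,n}$, and $b\le h\le j<16b$. Thus $U_i(w')\le Z_i(w_{s,n})$, and Lemma~\ref{lem:iid}(i) gives
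\[
\Delta_n\le\frac{8k}{j+1}\,2^9\,U_i(w')\le F_i(w_{s,n}).
\]
In both cases $\PP[\Delta_n\le F_{S_n}(w_{s,n})\mid\calF]\ge1/2$. Since $\{\Delta_n>u\}\in\calF$, this proves \eqref{eq:transfer}.

\paragraph{Step 2: summing over time.} For a state $x$, let
\[
g_x(t)=\PP[F_{S_t}(w_{1,t})>u\mid S_1=x].
\]
Generate the chain from independent iid sequences $W_{i,1},W_{i,2},\dots$ with law $p^i$, by emitting $W_{i,h}$ at the $h$th visit to $i$. If at time $t$ the chain is at $i$ after $h$ earlier visits, then $w_{1,t}=(W_{i,1},\dots,W_{i,h})$. Each pair $(i,h)$ occurs for at most one $t$. With $A=60\cdot2^{12}k/u$, Markov's inequality for the second moment gives
\begin{equation}\label{eq:timesum}
\sum_{t\ge1}g_x(t)\le\sum_i\sum_{h\ge0}\PP\big[F_i(W_{i,1},\dots,W_{i,h})>u\big]
\le K\sum_{h\ge0}\min\Big\{1,\frac{A^2}{(h+1)^2}\Big\}\le2KA.
\end{equation}
The last step compares the sum with $\int_0^\infty\min\{1,A^2/y^2\}\,dy=2A$.

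\paragraph{Step 3: averaging over the restart time.} Let $I$ be the set of integers in $[n/4,n/2]$, so that $|I|\ge n/8$. Sum \eqref{eq:transfer} over $s\in I$, and apply the Markov property at time $s$ and then \eqref{eq:timesum}:
\[
|I|\,\PP[\Delta_n>u]\le2\sum_x\sum_{s\in I}\PP[S_s=x]\,g_x(n-s+1)\le4\kappa_nKA.\qedhere
\]
\end{proof}

\subsection{Reversible chains}

\begin{lemma}\label{lem:rev}
Let $M$ be irreducible and reversible on $k$ states, and put $P=M^2$. For integers $s>k$ and $0\le d\le\frac{s-k}{2\sqrt k}$,
\begin{equation}\label{eq:harnack}
P^s\le P^{s-d}+P^{s+d}\quad\text{entrywise}.
\end{equation}
Consequently, $\kappa_n\le32\sqrt k$ for every initial distribution and every $n\ge32k$.
\end{lemma}

\begin{proof}
Take a path from $x$ to $y$. Put $x_0=x$, and let $x_{i+1}$ be the state that follows the last visit to $x_i$. This produces a self-avoiding path $x_0,\dots,x_j=y$ with $j<k$, together with a loop at each $x_i$ that avoids $x_0,\dots,x_{i-1}$. The decomposition is a bijection. If $P_i$ is the principal submatrix of $P$ obtained by deleting $x_0,\dots,x_{i-1}$, we get
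\[
P^s(x,y)=\sum_{x_0,\dots,x_j}\ \prod_{i<j}P(x_i,x_{i+1})\sum_{t_0+\dots+t_j=s-j}\ \prod_{i=0}^jP_i^{t_i}(x_i,x_i).
\]
By reversibility, $P$ and each $P_i$ are diagonally similar to symmetric positive semidefinite matrices. Hence $t\mapsto P_i^t(x_i,x_i)$ is a nonnegative combination of sequences $\lambda^t$ with $\lambda\ge0$. It follows that $s\mapsto P^s(x,y)$ is a nonnegative combination of sequences
\[
f(s)=\sum_{t_0+\dots+t_j=s-j}\lambda_0^{t_0}\cdots\lambda_j^{t_j},\qquad j<k,\quad\lambda_0,\dots,\lambda_j\ge0.
\]
It suffices to prove \eqref{eq:harnack} for each such $f$.

Let $(\xi_0,\dots,\xi_j)$ be uniform on the probability simplex, and put $Y=\sum_i\lambda_i\xi_i$. The Dirichlet moment formula $\EE\prod_i\xi_i^{t_i}=j!\prod_it_i!/(j+\sum_it_i)!$ gives $f(s)=\binom sj\EE[Y^{s-j}]$. Note that $s-d>j$. By the Cauchy--Schwarz inequality,
\[
f(s-d)f(s+d)\ge f(s)^2\prod_{i=0}^{j-1}\Big(1-\frac{d^2}{(s-i)^2}\Big)\ge f(s)^2\Big(1-\frac{kd^2}{(s-k)^2}\Big)\ge\frac34f(s)^2.
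\]
Therefore $f(s-d)+f(s+d)\ge\sqrt3\,f(s)$, and \eqref{eq:harnack} follows.

Now let $n\ge32k$ and $n/4\le t\le n/2$. The law of $X_t$ is $\mu_t=\mu M^eP^s$, where $e\in\{0,1\}$ and $s\ge n/8-1$. In particular $s-k\ge n/16$. By \eqref{eq:harnack},
\[
\mu_t\le\mu_{t-2d}+\mu_{t+2d}\qquad\text{for }1\le d\le d_0=\lfloor n/(32\sqrt k)\rfloor.
\]
The times $t$ and $t\pm2d$ are distinct elements of $[n]$, so $(d_0+1)\mu_t\le\sum_{t'=1}^n\mu_{t'}$ entrywise. The right side does not depend on $t$ and has total mass $n$. Hence $\kappa_n\le n/(d_0+1)\le32\sqrt k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail} and of the upper bounds}\label{sec:integrate}

If $n<32k$, then $\Delta_n\le33k$ by \eqref{eq:trivial}. For $u<33k$ the quantity $k^2/(nu)$ is bounded below by a positive constant, so Theorem~\ref{thm:tail} is trivial in this case. If $n\ge32k$, apply Proposition~\ref{prop:tail} with $K=k$. We have $\kappa_n=1$ in $\mathsf{st}$, $\kappa_n\le32\sqrt k$ in $\mathsf{rev}$, and $\kappa_n\le k$ in $\mathsf{all}$. This proves Theorem~\ref{thm:tail}.

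Put $a=Ck^\alpha/n$, so that $\PP[\Delta_n>u]\le\min\{1,a/u\}$. By \eqref{eq:chain}, the losses of the add-one estimator satisfy
\begin{align*}
\EE[D]&\le\EE\log(1+\Delta_n)\le\int_0^\infty\frac{\min\{1,a/u\}}{1+u}\,du=\phi(a),\\
\EE[H^2]&\le\EE\min\{2,\Delta_n\}\le\int_0^2\frac{2a}{a+u}\,du\le4a\log(1+1/a),\\
\EE[\TV]&\le\EE\sqrt{\Delta_n}\le\int_0^\infty\min\{1,a/v^2\}\,dv=2\sqrt a.
\end{align*}
Together with $\TV\le1$, these are the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:losses}.

\section{Optimality of the three exponents}\label{sec:lower}

We first describe the unknown block and bound the Bayes risk in terms of the number of times it has been used. We then construct the three clocks.

\subsection{The unknown block and its Bayes risk}\label{sec:block}

Let $q\ge1$, and let $r\ge2$ be a power of two. Put $G=\mathbb Z_2^{\log_2r}$ and $\calA=[q]\times G$. The unknown parameter $\theta$ assigns a distribution $\theta_{\{a,b\}}$ on $G$ to each unordered pair $\{a,b\}$ from $[q]$, with $a=b$ allowed.

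A \emph{block step} from $(a,g)$ draws $b$ uniformly from $[q]$, draws an \emph{increment} $z\sim\theta_{\{a,b\}}$, and moves to $(b,g+z)$. The destination lies in $\calA$ or in a specified copy of $\calA$. We call $\{a,b\}$ the \emph{label} of the step. The transition matrix of a block step has entries $\frac1q\theta_{\{a,b\}}(g+g')$, so it is symmetric.

Each chain below will have the following three properties, for some integer $L\ge1$ and constant $c_0>0$. In this section $m=1$. Section~\ref{sec:order} uses $m\ge2$ and a different set of labels.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The trajectory $X^n$ is a function of the increments and of a \emph{skeleton}, which collects all other randomness up to time $n$. The law of the skeleton does not depend on $\theta$. The skeleton determines which transitions are block steps and what their labels are. Given the skeleton, the increments are independent, each with the law assigned to its label.
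\item\label{P2} There are disjoint events $E_0,\dots,E_{L-1}$, determined by the skeleton, with $\PP[E_t]\ge c_0/L$. On each of them, the transition out of $X_n$ is a block step with a fixed probability $\beta\ge1/2$. Otherwise it leads outside the destination block, according to a known law.
\item\label{P3} On $E_t$, the skeleton determines the label that the next block step receives if it draws $b$. Let $\nu_b$ be the number of observed block steps with that label, and let $\bar\nu=\frac1q\sum_b\nu_b$. Then
\[
\EE[\bar\nu\mid E_t]\le\frac{2t}{q^{m+1}}+\frac1q.
\]
\end{enumerate}

\begin{lemma}\label{lem:bayes}
Fix $d\ge2$ and $L\ge1$, and put $x=d^{m+1}/L$. Suppose that for each $(q,r)$ with $qr\le d$, a class contains a family of chains, indexed by all values of $\theta$, that satisfies \ref{P1}--\ref{P3}. Then the minimax risks over this class in total variation, squared Hellinger distance and KL divergence are at least
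\[
c\min\{1,\sqrt x\},\qquad c\,x\log(1+1/x),\qquad c\,\phi(x),
\]
respectively, where $c>0$ depends only on $c_0$ and $m$.
\end{lemma}

\begin{proof}
We put independent priors on the labels, and we reveal the skeleton and all increments to the predictor. On $E_t$, let $g$ be the second coordinate of $X_n$, and let $\theta^{(b)}$ be the distribution assigned to the label in \ref{P3}. The true law $P$ of the next state satisfies
\[
P(b,g+z)=\frac\beta q\,\theta^{(b)}(z).
\]

\paragraph{A uniform prior.} Take $r=2$ and $q=\lfloor d/2\rfloor\ge d/3$. For each label, let the probability of the increment $1$ be uniform on $[0,1]$. Write $\vartheta_b=\theta^{(b)}(1)$. A prediction $\hat P$ gives estimates $\hat\vartheta_b=\frac q\beta\hat P(b,g+1)$, and
\[
\TV(P,\hat P)\ge\frac{\beta}{2q}\sum_b|\vartheta_b-\hat\vartheta_b|.
\]
Given the skeleton, the data consist of $\nu_b$ Bernoulli$(\vartheta_b)$ samples and of variables independent of these samples and of $\vartheta_b$.

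Let $\delta=1/(8\sqrt{\nu_b+1})$. For $\vartheta\in[\frac14,\frac12]$, the KL divergence between the sample laws at $\vartheta+\delta$ and at $\vartheta$ is at most $\nu_b\delta^2/(\vartheta(1-\vartheta))\le1/12$. By Pinsker's inequality, their total variation distance is at most $1/2$. So the mean absolute errors of any estimator at these two points sum to at least $\delta/2$. Integrating over $\vartheta\in[\frac14,\frac12]$ shows that the Bayes error for $\vartheta_b$ is at least $\delta/16$. Jensen's inequality and \ref{P3} now give
\[
\EE[\TV\mid E_t]\gtrsim\big(1+\EE[\bar\nu\mid E_t]\big)^{-1/2}\gtrsim\big(1+t/q^{m+1}\big)^{-1/2}.
\]
Summing over $t$ with \ref{P2} gives the bound for total variation. Since $\EE[H^2\mid E_t]\ge(\EE[\TV\mid E_t])^2$, we also obtain
\[
\EE[D]\ge\EE[H^2]\gtrsim\frac{c_0}{L}\sum_{t=0}^{L-1}\frac{q^{m+1}}{q^{m+1}+t}\ge c_0\,\frac{q^{m+1}}{L}\log\Big(1+\frac{L}{q^{m+1}}\Big).
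\]
This proves the Hellinger bound. It also proves the KL bound for $x\le100^{m+1}$, because in that range $\phi(x)\le C_m\,x\log(1+1/x)$.

\paragraph{A sparse prior.} Suppose that $x>100^{m+1}$. Let $q=\lceil4L^{1/(m+1)}\rceil\le5L^{1/(m+1)}$, and let $r$ be the largest power of two with $qr\le d$. Then
\[
r\ge x^{1/(m+1)}/10\ge x^{1/(2m+2)}.
\]
For each label, take the point mass at a uniformly random element of $G$.

The Bayes predictor for KL loss is the posterior mean of $P$. The posterior mean of $\theta^{(b)}$ equals $\theta^{(b)}$ if $\nu_b\ge1$, and it is uniform on $G$ if $\nu_b=0$. On $E_t$ the loss of this predictor is therefore
\[
\frac\beta q\,\#\{b:\nu_b=0\}\log r\ge\frac12(1-\bar\nu)\log r.
\]
By \ref{P3}, $\EE[\bar\nu\mid E_t]\le\frac18+\frac14<\frac12$. The Bayes risk is thus at least $\frac{c_0}{4}\log r\ge c\,\phi(x)$.
\end{proof}

In the next two constructions, given $E_t$, the trajectory ends with $t$ consecutive block steps whose first coordinates $a_0,\dots,a_t$ are iid uniform. There are no other block steps. If $a_{t+1}$ is a further independent uniform variable, then
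\begin{equation}\label{eq:count}
\EE[\bar\nu\mid E_t]=\sum_{i=1}^t\PP\big[\{a_{i-1},a_i\}=\{a_t,a_{t+1}\}\big]\le\frac{2t}{q^2}+\frac1q.
\end{equation}
Indeed, each term with $i<t$ is at most $2/q^2$, and the term with $i=t$ equals $1/q$. This verifies \ref{P3}.

These two constructions may use fewer than $k$ states. In that case we split one state outside $\calA$ into several copies, each entered with equal probability. Splitting preserves irreducibility, reversibility, stationarity and \ref{P1}--\ref{P3}.

\subsection{Stationary chains: a sticky state}\label{sec:lowerst}

Let $d=k-1$, $L=n$ and $\eta=\frac1{2n}$. The state space is $\{0\}\cup\calA$. From $0$, the chain moves to a uniform state of $\calA$ with probability $\eta$, and otherwise stays. From $\calA$, it moves to $0$ with probability $\eta$, and otherwise takes a block step within $\calA$.

This chain is irreducible. It is reversible with respect to the distribution that gives mass $\frac12$ to $0$ and spreads the rest uniformly over $\calA$. We start it from this distribution, which does not depend on $\theta$.

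For $0\le t<n$, let $E_t$ be the event that the last $t+1$ states lie in $\calA$ and all earlier states equal $0$. Then
\[
\PP[E_t]\ge\tfrac12\,\eta(1-\eta)^{n-1}\ge\frac1{8n}.
\]
Lemma~\ref{lem:bayes} applies with $x=(k-1)^2/n$. This proves the lower bounds with $\alpha=2$ in all three classes.

These bounds also settle the cases $\alpha=5/2$ and $\alpha=3$ when $k<12$ or $n\le k$. For $k<12$ this is clear. For $n\le k$, both $k^2/n$ and $k^\alpha/n$ lie in $[k,k^3]$, and each rate function varies by a bounded factor on this interval. For the rest of the section we assume $n>k\ge12$.

\subsection{Reversible chains: a one-way path}

Let
\[
\ell=d=\lfloor k/2\rfloor,\qquad n'=n-1\ge2\ell,\qquad p=\frac{\ell-1}{n'}\le\frac12.
\]
The states are $1,\dots,\ell$ and those of $\calA$, and the chain starts at $1$. At a path state it advances with probability $p$, and otherwise stays. Advancing from $\ell$ leads to a uniform state of $\calA$. From then on the chain takes block steps within $\calA$.

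This chain lies in the closure of $\mathsf{rev}$. To see this, let each path state $i\ge2$ step back with probability $\epsilon$, taken from its holding probability. Let each state of $\calA$ return to $\ell$ with probability $\epsilon$, and otherwise take a block step. The new chain is irreducible. It satisfies detailed balance with weight $(p/\epsilon)^i$ at $i$ and total weight $(p/\epsilon)^{\ell+1}$ spread uniformly over $\calA$. It converges to the original chain as $\epsilon\to0$.

Let $\tau$ be the number of steps needed to enter $\calA$, and let
\[
f(s)=\PP[\tau=s]=\binom{s-1}{\ell-1}p^\ell(1-p)^{s-\ell}.
\]
For $s\ge\ell$,
\begin{equation}\label{eq:ratio}
\frac{f(s)}{f(s+1)}=1-\frac{p(n'-s)}{s(1-p)},
\end{equation}
so $f$ is largest at $n'$. The variance of $\tau$ is at most $\ell/p^2$. By Chebyshev's inequality, some set of at most $5\sqrt\ell/p$ integers has probability at least $3/4$. Since $\ell\ge6$, it follows that
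\[
f(n')\ge\frac{3p}{20\sqrt\ell}\ge\frac{\sqrt\ell}{8n'}.
\]

Let $L=\lceil n'/(4\sqrt\ell)\rceil\asymp n/\sqrt k$, and put $E_t=\{\tau=n'-t\}$ for $0\le t<L$. On $E_t$ exactly $t$ block steps are observed. If $n'-L<s<n'$, then $s\ge3n'/4$, and the ratio \eqref{eq:ratio} is at least $1-\frac{8\ell(L-1)}{3n'^2}$. Multiplying at most $L-1$ such ratios gives
\[
\PP[E_t]\ge\Big(1-\frac{8\ell(L-1)^2}{3n'^2}\Big)f(n')\ge\frac56\cdot\frac{\sqrt\ell}{8n'}\ge\frac1{40L}.
\]
Lemma~\ref{lem:bayes} applies with $x=d^2/L\asymp k^{5/2}/n$.

\subsection{General chains: two cycles}\label{sec:cycles}

Let $\ell=d=\lfloor k/4\rfloor\ge3$, $L=\lfloor n/\ell\rfloor$ and $\eta=\frac1{2L}$. Let $\calA'$ be a second copy of $\calA$. The chain has a waiting cycle and a working cycle, both of length $\ell$:
\[
u_1\to u_2\to\dots\to u_\ell\to u_1,\qquad\qquad
v_1\to\dots\to v_{\ell-2}\to\calA\to\calA'\to v_1.
\]
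The move from $v_{\ell-2}$ goes to a uniform state of $\calA$, and the move from $\calA$ to $\calA'$ is a block step. At $u_\ell$, the chain switches to $v_1$ with probability $\eta$, and otherwise returns to $u_1$. All other moves are deterministic. At most $2\ell+2d\le k$ states are used, and the rest are never visited.

Call the position within a cycle the \emph{phase}. It increases by one modulo $\ell$ at every step. Start at the state of the waiting cycle for which the phase at time $n$ is $\ell-1$. The times in $[n]$ with phase $\ell$ are then $n+1-i\ell$ for $i=1,\dots,L$.

For $0\le t<L$, let $E_t$ be the event that the chain switches cycles at time $n+1-(t+1)\ell$. Then
\[
\PP[E_t]\ge\eta(1-\eta)^{L-1}\ge\frac1{4L}.
\]
On $E_t$ we have $X_n\in\calA$, and exactly $t$ block steps have been observed. Their labels and the next label come from independent uniform pairs, so $\EE[\bar\nu\mid E_t]\le2t/q^2$. Lemma~\ref{lem:bayes} applies with $x=d^2/L\asymp k^3/n$. Positive transition matrices are dense, so the bound also holds when $M$ is required to be positive.

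This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:losses}.

\section{Two states}\label{sec:two}

We prove Theorem~\ref{thm:two}. Two-state chains with positive transition probabilities are irreducible and reversible, so $\mathsf{rev}$ is dense in $\mathsf{all}$. Since $\mathsf{st}\subset\mathsf{all}$, the lower bounds follow from \cite{FOPS16}. It remains to bound $\Risk^{\mathsf{all}}_{2,n}$ from above.

\paragraph{Perturbing the chain.} Put $M'(j|i)=(1-\frac2n)M(j|i)+\frac1n$. Every trajectory of length $n$ is at most $(1-\frac2n)^{-n}\le16$ times as likely under $(\mu,M)$ as under $(\mu,M')$. To compare the losses, write $D(P\|Q)=\sum_i\psi(p_i,q_i)$, where
\[
\psi(x,y)=x\log\frac xy-x+y,\qquad(\sqrt x-\sqrt y)^2\le\psi(x,y)\le\frac{(x-y)^2}{y}.
\]
We claim that
\begin{equation}\label{eq:psi}
\psi(x,y)\lesssim\psi(x',y)+|x-x'|\qquad\text{whenever }x\le2x'.
\end{equation}
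If $x\le4y$, then $\psi(x,y)\le9(\sqrt x-\sqrt y)^2\le18\psi(x',y)+18|x-x'|$. If $x>4y$, then $\psi(x',y)\ge\psi(x/2,y)\gtrsim\psi(x,y)$, because $\psi(v,1)/\psi(v/2,1)$ is bounded for $v\ge4$. This proves \eqref{eq:psi}.

Entrywise, $M\le2M'$ and $|M-M'|\le1/n$. So the risk of any predictor under $(\mu,M)$ is at most a constant times its risk under $(\mu,M')$, plus $O(1/n)$.

\paragraph{Comparing with the stationary chain.} Let $a=M'(2|1)$ and $b=M'(1|2)$, both at least $1/n$. Let $\pi$ be the stationary law of $M'$, whose smaller entry is $\pi_*=\min\{a,b\}/(a+b)$. With $s=\lfloor n/2\rfloor$, the chain $(\mu,M')$ satisfies
\[
\PP[X_{s+1}=i]\le\pi_i+|1-a-b|^s.
\]
If $a+b\le1$, then $|1-a-b|^s\le\frac1{s(a+b)}\le3\pi_*$. If $a+b>1$, then $|1-a-b|\le\min\{a,b\}\le2\pi_*$. In both cases the law of $(X_{s+1},\dots,X_n)$ is at most four times its stationary law. Applying a rate-optimal stationary predictor to this segment gives
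\[
\Risk^{\mathsf{all}}_{2,n}\lesssim\Risk^{\mathsf{st}}_{2,n-s}+\frac1n\lesssim\frac{\log\log n}{n}.
\]

\section{Higher-order Markov chains}\label{sec:order}

We prove Theorem~\ref{thm:order}. The next symbol now has law $M(\cdot|X_{n-m+1},\dots,X_n)$, and the initial distribution is a law on $[k]^m$. The add-one estimator is \eqref{eq:addone} with $i$ ranging over the contexts in $[k]^m$.

\subsection{Upper bound}

The contexts $S_t=(X_t,\dots,X_{t+m-1})$ form a chain of the kind covered by Proposition~\ref{prop:tail}, with $K=k^m$. It is observed for $n-m+1\ge n/2$ time steps. The factor \eqref{eq:kappa} for this chain equals $1$ under stationarity and is at most $k^m$ in general. This gives the tail bound with $\alpha=m+1$ and $\alpha=2m+1$, respectively. The risk bounds follow by the integrations in Section~\ref{sec:integrate}.

\subsection{Lower bound}

Here constants may depend on $m$. The labels are now the words in $[q]^{m+1}$. A block step from the context $((a_1,g_1),\dots,(a_m,g_m))\in\calA^m$ draws $b$ uniformly, draws $z\sim\theta_{(a_1,\dots,a_m,b)}$, and outputs $(b,g_m+z)$.

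In an iid uniform sequence over $[q]$, two windows of length $m+1$ at different positions agree with probability exactly $q^{-(m+1)}$, even if they overlap. This follows by revealing the later window one letter at a time. In both constructions below it gives $\EE[\bar\nu\mid E_t]=t/q^{m+1}$, which verifies \ref{P3}. Contexts that cannot occur receive arbitrary fixed rows.

\paragraph{Stationary chains.} Let $d=k-1$ and $\eta=\frac1{2n}$, and use the alphabet $\{0\}\cup\calA$.
\begin{itemize}[noitemsep]
\item After a $0$, the next symbol is uniform on $\calA$ with probability $\eta$, and otherwise it is $0$.
\item After a symbol of $\calA$, the next symbol is $0$ with probability $\eta$. Otherwise it is produced by a block step if the context lies in $\calA^m$, and it is uniform on $\calA$ if not.
\end{itemize}
The indicator of $\{X_t=0\}$ is a two-state chain that flips with probability $\eta$. Every stationary law on this alphabet therefore gives the context $0^m$ mass $\frac12(1-\eta)^{m-1}\ge\frac14$. Up to a factor of $4$, it suffices to bound the risk of the chain started from $0^m$.

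Let $L=n-2m+1\ge\frac n{2m}$. For $0\le t<L$, let $E_t$ be the event that exactly the last $m+t$ symbols are nonzero. On $E_t$ there are $t$ observed block steps, and $\PP[E_t]=\eta(1-\eta)^{n-m-1}\ge\frac1{8mL}$. Lemma~\ref{lem:bayes} applies with $x\asymp k^{m+1}/n$.

\paragraph{Arbitrary initial distributions.} As in Section~\ref{sec:lowerst}, the stationary bound suffices if $k<12$ or $n\le k^m$. Otherwise let $d=\lfloor k/4\rfloor$ and $\ell=d^m\ge m+2$. Use four disjoint alphabets $\calU,\calV,\calA,\calA'$, with $|\calU|=|\calV|=d$. Recall that a de Bruijn sequence over $d$ letters is a cyclic sequence of length $d^m$ whose windows of length $m$ are all distinct \cite{dB46}.

A waiting lap outputs a de Bruijn sequence over $\calU$. A working lap outputs, in order:
\begin{itemize}[noitemsep]
\item the first $\ell-m-1$ letters of a de Bruijn sequence over $\calV$;
\item $m$ independent uniform symbols of $\calA$;
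\item one symbol of $\calA'$, produced by a block step.
\end{itemize}
Let $L=\lfloor(n-m+1)/\ell\rfloor\ge1$. After each waiting lap, the process switches permanently to working laps with probability $\frac1{2L}$.

The last $m$ symbols determine the type of the current lap and the phase. If they all lie in $\calU$ or all lie in $\calV$, this is the de Bruijn property. If they all lie in $\calA$, the phase is $\ell-1$. Otherwise they contain a change of alphabet, and the last such change fixes the phase. So the process is a Markov chain of order $m$.

Start it from the waiting context for which the phase at time $n$ is $\ell-1$. There are then exactly $L$ opportunities to switch. Define $E_t$ as in Section~\ref{sec:cycles}, so that again $\PP[E_t]\ge\frac1{4L}$. Lemma~\ref{lem:bayes} applies with $x=d^{m+1}/L\asymp k^{2m+1}/n$. This completes the proof of Theorem~\ref{thm:order}.

\section{Discussions and open problems}\label{sec:discussion}

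\paragraph{Constants.} Our results determine the risks up to constant factors, and we have not optimized these factors. For higher-order chains, the lower bounds lose a factor that depends on $m$. The rates for $m$ growing with $n$ remain open, as does the exponent for reversible higher-order chains with an arbitrary start.

\paragraph{The $\chi^2$ loss.} Integrating Theorem~\ref{thm:tail} up to the deterministic bound $n+k$ shows that the $\chi^2$ risk of the add-one estimator is $O(\frac{k^\alpha}{n}\log(n+k))$. For $k\ge3$ and fixed $\epsilon>0$, this matches the lower bound from Theorem~\ref{thm:main} when $n\ge k^{\alpha+\epsilon}$. We have not determined the minimax $\chi^2$ risk for smaller $n$.

\paragraph{Spectral gap.} Stationary chains with a large enough spectral gap have KL risk $O(k^2/n)$ \cite[Theorem 3]{HJW23}. We do not address the exact dependence on the gap for $k\ge3$. Since the logarithm comes from the $1/u$ tail in Theorem~\ref{thm:tail}, one approach is to ask how a given gap lightens this tail.

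\appendix
\section{Proof of Lemma~\ref{lem:iid}}\label{app:iid}

\paragraph{Part (i).} We have
\[
\chi^2(p\|\hat p_w)=\frac1{j+k}\sum_l\frac{((j+k)p_l-n_l-1)^2}{n_l+1},
\]
and
\[
(j+k)p_l-n_l-1=\frac{j+k}{j}(jp_l-n_l)+\Big(\frac{kn_l}{j}-1\Big).
\]
Moreover,
\[
\sum_l\frac{(kn_l/j-1)^2}{n_l+1}\le\sum_l\frac{k^2n_l^2/j^2+1}{n_l+1}\le\frac{k^2}{j}+k.
\]
Using $(j+k)\min\{j,k\}\le2jk$, we obtain
\[
\chi^2(p\|\hat p_w)\le\frac{2(j+k)}{j^2}V(w)+\frac{2k}{j}\le\frac{4k}{j}U(w)\le\frac{8k}{j+1}U(w).
\]

\paragraph{Part (ii).} Letters with $p_l=0$ contribute nothing to $V$. For any other letter, put $\lambda_l=jp_l$ and let $B_l\sim\mathrm{Binom}(j+2,p_l)$. For $f\ge0$, shifting the binomial coefficient gives
\begin{equation}\label{eq:shift}
\EE\frac{f(n_l)}{(n_l+1)^2}\le\EE\frac{2f(n_l)}{(n_l+1)(n_l+2)}
=\frac{2\,\EE[f(B_l-2)\mathbf 1_{\{B_l\ge2\}}]}{(j+1)(j+2)p_l^2}\le\frac{2\,\EE f(B_l-2)}{\lambda_l^2}.
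\end{equation}
Write $\|\cdot\|_2$ for the $L^2$ norm.

Suppose that $j\le k$. Since $(n_l-\lambda_l)^2\le n_l^2+\lambda_l^2$, we have $V\le j+\sum_l\lambda_l^2/(n_l+1)$. Minkowski's inequality and \eqref{eq:shift} with $f=1$ give $\|V\|_2\le j+\sqrt2\sum_l\lambda_l\le3j$.

Suppose that $j>k$, and let $V_l$ be the $l$th summand of $V$. If $\lambda_l\le1$, then $V_l\le n_l+1$, so $\EE V_l^2\le5$. If $\lambda_l>1$, put $\lambda'=\EE B_l\le3\lambda_l$. Then $\EE(B_l-\lambda')^4\le3\lambda'^2+\lambda'\le30\lambda_l^2$ and $|\lambda'-2-\lambda_l|\le2$. Hence \eqref{eq:shift} gives
\[
\EE V_l^2\le\frac{2}{\lambda_l^2}\,\EE(B_l-2-\lambda_l)^4\le\frac{2}{\lambda_l^2}\cdot8\,(30\lambda_l^2+16)\le736<28^2.
\]
By Minkowski's inequality, $\|V\|_2\le28k$. In both cases $\|U\|_2\le30$.

\paragraph{Part (iii).} Let $\rho=b/j\ge1/16$, and let $n_l'$ be the letter counts of $w'$. Each $n_l'$ is hypergeometric, with mean $\rho n_l$ and variance at most $\rho n_l$. Therefore
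\[
R=\sum_l\frac{(n_l'-\rho n_l)^2}{n_l+1}\qquad\text{satisfies}\qquad\EE R\le\rho\sum_l\frac{n_l}{n_l+1}\le\rho\min\{j,k\}.
\]
With probability at least $3/4$ we have $R\le4\rho\min\{j,k\}$. Since
\[
\rho(n_l-jp_l)=(n_l'-bp_l)-(n_l'-\rho n_l)\qquad\text{and}\qquad n_l'\le n_l,
\]
we always have $\rho^2V(w)\le2V(w')+2R$. Divide by $\rho^2\min\{j,k\}$ and use $\min\{j,k\}\ge\min\{b,k\}$. On the event above, this gives
\[
U(w)\le1+\frac{2}{\rho^2}\big(U(w')-1\big)+\frac8\rho\le2^9U(w').
\]
This completes the proof of Lemma~\ref{lem:iid}. \qed

\begin{thebibliography}{FOPS16}

\bibitem[BG26]{BG26}
M.~Bondaschi and M.~Gastpar.
Batch universal prediction via conditional additive smoothing.
arXiv:2610.41859, 2026.

\bibitem[Bil61]{Bil61}
P.~Billingsley.
Statistical methods in Markov chains.
\emph{Annals of Mathematical Statistics}, 32(1):12--40, 1961.

\bibitem[CM26]{CM26}
X.~Chen and Y.~Ma.
Polynomial-time minimax prediction for stationary renewal processes.
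arXiv:2611.01430, 2026.

\bibitem[dB46]{dB46}
N.~G. de~Bruijn.
A combinatorial problem.
\emph{Proceedings of the Koninklijke Nederlandse Akademie van Wetenschappen}, 49:758--764, 1946.

\bibitem[DF80]{DF80}
P.~Diaconis and D.~Freedman.
De Finetti's theorem for Markov chains.
\emph{Annals of Probability}, 8(1):115--130, 1980.

\bibitem[FOPS16]{FOPS16}
M.~Falahatgar, A.~Orlitsky, V.~Pichapati, and A.~T. Suresh.
Learning Markov distributions: Does estimation trump compression?
In \emph{IEEE International Symposium on Information Theory}, 2016.

\bibitem[HJW23]{HJW23}
Y.~Han, S.~Jana, and Y.~Wu.
Optimal prediction of Markov chains with and without spectral gap.
\emph{IEEE Transactions on Information Theory}, 69(6), 2023.
Conference version in NeurIPS 2021. Numbering follows arXiv:2106.13947.

\bibitem[HJW24]{HJiW24}
Y.~Han, T.~Jiang, and Y.~Wu.
Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes.
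In \emph{Conference on Learning Theory}, 2024. arXiv:2404.15454.

\bibitem[HOP18]{HOP18}
Y.~Hao, A.~Orlitsky, and V.~Pichapati.
On learning Markov chains.
In \emph{Advances in Neural Information Processing Systems}, 2018. arXiv:1810.11754.

\bibitem[Mic10]{Mic10}
L.~Miclo.
On absorption times and Dirichlet eigenvalues.
\emph{ESAIM: Probability and Statistics}, 14:117--150, 2010.

\bibitem[NMP26]{NMP26}
M.~Nakul, V.~Muthukumar, and A.~Pananjady.
Next-token functional estimation.
arXiv:2609.19529, 2026.

\bibitem[NPZ17]{NPZ17}
J.~Norris, Y.~Peres, and A.~Zhai.
Surprise probabilities in Markov chains.
\emph{Combinatorics, Probability and Computing}, 26(4):603--627, 2017. arXiv:1408.0822.

\bibitem[TJW18]{TJW18}
K.~S. Tatwawadi, J.~Jiao, and T.~Weissman.
Minimax redundancy for Markov chains with large state space.
In \emph{IEEE International Symposium on Information Theory}, 2018. arXiv:1805.01355.

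\end{thebibliography}
\end{document}
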